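\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\VV{\mathbb{V}}
\def\Bg{\mathbb{B}_g}
\def\DD{\mathbb{D}}
\def\AC{\mathbb{A}}
\def\SU{\mathcal{S}_{\mathbb{U}}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\gb{\overline{g}}
\def\pf{\noindent\textbf{Proof:} }
\def\eop{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Geometric Convergence of Policy Iteration for Average Continuous Control of Piecewise Deterministic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
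\maketitle

\begin{abstract}
This paper concerns the policy iteration algorithm (PIA) for long run average control of piecewise deterministic Markov processes (PDMPs) with unbounded costs and jump rates. Costa and Dufour stated a convergence theorem under geometric ergodicity of the feedback controls and the additional hypothesis that the iterates have a pointwise convergent subsequence. We remove this hypothesis and obtain a rate. If the improvement step looks sufficiently many jumps ahead, the whole sequence converges geometrically, in the weighted norm, to the solution of the optimality equation, which exists and is unique up to a constant. No minorization, irreducibility or equicontinuity is needed. For the original one-step algorithm we give necessary and sufficient conditions for convergence, and a geometric rate when the invariant measures have a common minorant. An example shows that no fixed depth works for all models, and that the earlier theorem does not hold as stated.
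\end{abstract}

{\small
\noindent\textbf{Keywords:} piecewise deterministic Markov processes, long run average cost, policy iteration, value iteration, lookahead, rate of convergence.

\noindent\textbf{AMS subject classification:} 60J25, 90C40, 93E20.}

\section{Introduction}

A PDMP \cite{davis} follows a deterministic flow $\phi$ between jumps. It jumps at rate $\lambda$, and also on reaching the boundary of its state space, and it lands according to a kernel $Q$. We consider the problem in which a controller acts on $\lambda$ and $Q$ to minimize the long run average of a running cost and a boundary cost. Costa and Dufour \cite{average} reduced this problem to an optimality equation $h=\cR(\rho,h)$ for the chain of post-jump locations. In \cite{vanishing,hjb} they obtained optimality inequalities by the vanishing discount approach.

Our starting point is their study \cite{CD} of the PIA; all numbered references are to its arXiv version. The algorithm produces feedback controls $u_n$, average costs $\rho_n$ and relative value functions $h_n$. Theorems 5.3 and 5.8 of \cite{CD} state that if a subsequence of $(h_n)$ converges pointwise (Assumption 5.2 there), then its limit and $\lim\rho_n$ solve the optimality equation, and $\lim\rho_n$ is the optimal cost. This hypothesis concerns the output of the algorithm rather than the data, and no rate is given. We prove the following under the remaining assumptions of \cite{CD}, slightly weakened.
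\begin{enumerate}
\item The optimality equation has a solution $(\rho^*,h^*)$, unique up to a constant added to $h^*$ (Theorem \ref{thOE}).
\item Let the improvement step look $m_n$ jumps ahead, so that $m_n\equiv1$ is the algorithm of \cite{CD}. There is $m_0$ such that, if $m_n\ge m_0$ for large $n$, then $(\rho_n,h_n)$ converges geometrically to $(\rho^*,h^*)$ in the weighted norm, modulo constants (Theorem \ref{thMain}). This holds for every initial control and every choice of minimizers.
\item For $m_n\equiv1$, convergence of the costs to $\rho^*$ is equivalent to norm convergence of the whole sequence $(h_n)$ to $h^*$ modulo constants, and to a corrected form of Assumption 5.2. The rate is geometric if the invariant measures have a common minorant (Theorem \ref{thOne}).
\item For each $m$ there is a model satisfying all the assumptions of \cite{CD}, including Assumption 5.2, in which the algorithm with depths at most $m$ has unique minimizers and yet $\lim\rho_n>\rho^*$ (Proposition \ref{prEx}).
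\end{enumerate}
By the last item, the theorems of \cite{CD} need a correction, $m_0$ must depend on the model, and the minorant in item 3 cannot simply be omitted.

In discrete time, the basic references for the PIA on general spaces are \cite{HL97,meyn}. The near monotonicity of $(h_n)$, which we use in section \ref{secOne}, goes back to \cite{meyn}. Feller models are treated in \cite{feller} without a convergence hypothesis on the iterates. For finite unichain models with compact action sets, Dekker \cite{dekker} showed that ties can prevent the relative value functions from converging. Golubin \cite{golubin} gave a counterexample to a result of \cite{HP} and proved convergence when some state is recurrent under every policy. We know \cite{golubin} only through its abstract, and claim no priority for the bare fact that the one-step algorithm can fail in finite models. Geometric rates are known for the PIA in finite irreducible models \cite{MMS}, for value iteration in finite models \cite{SF}, and for relative value iteration for nondegenerate diffusions, through a minorization \cite{AP}. Lookahead is a familiar device in discounted problems \cite{efroni}. We know of no earlier rate for the average cost PIA for PDMPs, nor of one on a general state space that rests only on the ergodicity of the stationary controls.

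The difficulty is that only stationary feedback controls are assumed to mix, and two of them may have mutually singular post-jump invariant measures. The usual span contraction argument is therefore unavailable. We replace it by gluing two feedback controls along a level set and applying the ergodicity assumption to the glued control. This also shows that value iteration converges geometrically, at a rate depending only on the ergodicity and drift constants (Theorem \ref{thVI}).

Section \ref{secDef} formulates the problem and section \ref{secAss} lists the assumptions. Section \ref{secEq} treats the pseudo-Poisson and optimality equations. The PIA is analyzed in section \ref{secPIA}, and the example is given in section \ref{secEx}.

\section{Definitions and problem formulation}\label{secDef}

\subsection{Presentation of the control problem}

The model is that of \cite{CD}. The state space $E$ is open in $\RR^d$. The flow $\phi:\RR^d\times\RR_+\to\RR^d$ is continuous, with $\phi(x,0)=x$ and $\phi(x,t+s)=\phi(\phi(x,t),s)$. For $x\in E$ let $t_*(x)=\inf\{t>0:\phi(x,t)\in\partial E\}$, and put
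\[
\partial_0E=\{\phi(x,t_*(x)):x\in E,\ t_*(x)<\infty\}.
\]
The action sets $\UU(y)$, $y\in\overline E$, are nonempty compact subsets of a compact metric space $\UU$, and their graph is Borel. The jump rate $\lambda(y,a)$, the running cost $f(y,a)$ and the boundary cost $r(z,a)$ are nonnegative Borel functions. The post-jump law $Q(y,a;\cdot)$ is a stochastic kernel on $E$.

Let $\VV(x)$ be the set of pairs $\Gamma=(a(\cdot),a_\partial)$, where $a(t)\in\UU(\phi(x,t))$ is measurable on $[0,t_*(x))$ and $a_\partial\in\UU(\phi(x,t_*(x)))$. Throughout, all boundary terms are omitted when $t_*(x)=\infty$. Set
\[
\Lambda(t)=\int_0^t\lambda(\phi(x,s),a(s))\,ds .
\]
Started at $x$ with control $\Gamma$, the process follows the flow beyond time $t<t_*(x)$ with probability $e^{-\Lambda(t)}$, and jumps at time $t_*(x)$ at the latest. It lands according to $Q$, evaluated at the current position and action.

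A strategy $U\in\mathcal U$ assigns measurably to each $(n,x)$ an element of $\VV(x)$, which is used if the $n$th jump lands at $x$. We write $X(t)$ for the process, $T_n$ for its jump times, with $T_0=0$, and $Z_n=X(T_n)$. The set of Borel maps $u$ on $\overline E$ with $u(y)\in\UU(y)$ is denoted by $\SU$. Each $u\in\SU$ defines a feedback strategy $U_u$, which uses the action $u(y)$ at the position $y$.

\begin{assumption}\label{asJump}
For every initial state and every strategy, $T_n\to\infty$ almost surely.
\end{assumption}

Let $\mathbf J(U,t)$ be the integral of $f$ up to time $t$ plus the sum of $r$ over the boundary jumps up to time $t$. The criterion to be minimized is
\[
\mathcal A(U,x)=\limsup_{t\to\infty}\frac1t\,E^U_x[\mathbf J(U,t)].
\]

\subsection{Discrete-time operators}

For $\Gamma\in\VV(x)$, with $t_*=t_*(x)$ and $z=\phi(x,t_*)$, define
\begin{align*}
\cL(x,\Gamma)&=\int_0^{t_*}e^{-\Lambda(t)}dt,\\
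\cC(x,\Gamma)&=\int_0^{t_*}e^{-\Lambda(t)}f(\phi(x,t),a(t))\,dt+e^{-\Lambda(t_*)}r(z,a_\partial),\\
Gh(x,\Gamma)&=\int_0^{t_*}e^{-\Lambda(t)}\lambda Qh(\phi(x,t),a(t))\,dt+e^{-\Lambda(t_*)}Qh(z,a_\partial).
\end{align*}
Here $\lambda Qh=0$ wherever $\lambda=0$. In the notation of \cite{CD}, $\cC=Lf+Hr$. For the control induced by $u\in\SU$ we write $\cL_u$, $\cC_u$ and $G_u$. The one-stage optimization operator is
\[
\cR(\rho,h)(x)=\inf_{\Gamma\in\VV(x)}\bigl\{\cC(x,\Gamma)-\rho\cL(x,\Gamma)+Gh(x,\Gamma)\bigr\}.
\]
We abbreviate $\cR(\rho,\cdot)$ to $\cR_\rho$ and write $\cR_\rho^j$ for its iterates. We say that $u\in\SU$ \emph{attains} $\cR_\rho h$ if $\cR_\rho h=\cC_u-\rho\cL_u+G_uh$ on $E$.

\section{Assumptions}\label{secAss}

The following assumptions are in force throughout. Together with Assumption \ref{asJump}, they are implied by Assumptions 2.3 and 3.1--3.7 of \cite{CD}.

\begin{assumption}\label{asCont}
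The functions $\lambda(y,\cdot)$ and $f(y,\cdot)$ for $y\in E$, $r(y,\cdot)$ for $y\in\partial E$, and $Qh(y,\cdot)$ for $y\in\overline E$ and $h$ bounded Borel, are continuous on $\UU(y)$. With $\overline\lambda(y)=\max_{a\in\UU(y)}\lambda(y,a)$, we have $\int_0^s\overline\lambda(\phi(x,t))dt<\infty$ for all $x\in E$ and all finite $s\le t_*(x)$.
\end{assumption}

\begin{assumption}\label{asGrow}
There is a Borel function $g\ge1$, absolutely continuous along the flow in $E$ with derivative $\mathcal Xg$, and having a finite limit $g(z)$ along the flow at each $z\in\partial_0E$. There are $b,M\ge0$ and $c>0$ such that, for all feasible actions,
\[
\mathcal Xg+\lambda(Qg-g)\le b-cg,\quad f\le Mg\ \text{ on }E,\qquad Qg\le g,\quad r\le Mg\ \text{ on }\partial_0E .
\]
\end{assumption}

Let $\Bg$ be the space of Borel functions on $E$ with $\|h\|=\sup|h|/g<\infty$. As in \cite{HM}, we also use the seminorm
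\[
[h]=\inf_{s\in\RR}\|h-s\| .
\]
For any $x_0\in E$ we have $[h]\le\|h-h(x_0)\|\le(1+g(x_0))[h]$.

\begin{assumption}\label{asErg}
There are $A\ge1$ and $\kappa\in(0,1)$ such that each $u\in\SU$ admits a probability measure $\nu_u$ with $\nu_u(g)<\infty$ and
\[
|G_u^jh-\nu_u(h)|\le A\kappa^j\|h\|g\qquad(h\in\Bg,\ j\ge0).
\]
\end{assumption}

\begin{assumption}\label{asLyap}
There are $k_g\in(0,1)$ and $K_g$ with $Gg(x,\Gamma)\le k_gg(x)+K_g$ for all $x\in E$ and $\Gamma\in\VV(x)$. We put $\gb=K_g/(1-k_g)$.
\end{assumption}

\begin{assumption}\label{asRate}
There are a Borel function $\underline\lambda$ with $0\le\underline\lambda(y)\le\lambda(y,a)$ for $a\in\UU(y)$, and a constant $K$, such that for all $x\in E$,
\[
\int_0^{t_*(x)}e^{-\int_0^t\underline\lambda(\phi(x,s))ds}dt\le K,\qquad
\lim_{t\to\infty}e^{-\int_0^t\underline\lambda(\phi(x,s))ds}g(\phi(x,t))=0\ \text{ if }t_*(x)=\infty .
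\]
\end{assumption}

We record some consequences. The kernel $G$ is stochastic and $0<\cL\le K$. The measure $\nu_u$ is invariant for $G_u$, and $1\le\nu_u(g)\le\gb$. In Assumption \ref{asErg}, $\|h\|$ may be replaced by $[h]$. Summing the geometric series gives
\begin{equation}\label{eqPois}
\|k-\nu_u(k)\|\le\frac{A}{1-\kappa}\,[k-G_uk]\qquad(k\in\Bg).
\end{equation}
Since $G_u^jg\le2\gb g$, we also have, for $k\in\Bg$, $\eta\ge0$ and every integer $J\ge1$,
\begin{equation}\label{eqSuper}
G_uk\le k+\eta g\quad\Longrightarrow\quad k\ge\nu_u(k)-\bigl(2\gb J\eta+A\kappa^J[k]\bigr)g .
\end{equation}

The function $p=b+\overline\lambda g-\mathcal Xg$ dominates $\lambda Qg\ge0$. Its integral along the flow over $[0,s]$ is finite for every finite $s\le t_*(x)$, because $g$ has a limit at the boundary. In particular $g(\phi(x,\cdot))$ is absolutely continuous on $[0,s]$. If $w(\phi(x,\cdot))$ is absolutely continuous on $[0,s]$ with derivative $\dot w$, and $h\in\Bg$, then along any $\Gamma\in\VV(x)$,
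\begin{equation}\label{eqIBP}
\int_0^se^{-\Lambda}\lambda Qh\,dt+e^{-\Lambda(s)}w(\phi(x,s))-w(x)=\int_0^se^{-\Lambda}\bigl[\dot w+\lambda(Qh-w)\bigr]dt .
\end{equation}
If $t_*(x)=\infty$ and $w\in\Bg$, the second term on the left vanishes as $s\to\infty$. Taking $w=h=g$ gives $0\le\cC\le M(1+1/c)(1+bK)g$.

\section{The pseudo-Poisson equation and the optimality equation}\label{secEq}

\subsection{Policy evaluation and one-stage optimization}

Let $\DD$ be the closure in $\Bg$ of the functions that are bounded below. For $u\in\SU$ put
\[
D_u=\nu_u(\cL_u)\in(0,K],\qquad\rho_u=\frac{\nu_u(\cC_u)}{D_u},\qquad h_u=\sum_{j\ge0}G_u^j(\cC_u-\rho_u\cL_u).
\]
As in \cite[Proposition 4.3]{CD}, the series converges in norm by Assumption \ref{asErg}, and $(\rho_u,h_u)$ solves the pseudo-Poisson equation
\begin{equation}\label{eqPP}
h_u=\cC_u-\rho_u\cL_u+G_uh_u .
\end{equation}
The solution is unique up to a constant added to $h_u$, by integration against $\nu_u$ and (\ref{eqPois}). The partial sums are bounded below, so $h_u\in\DD$.

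Let $\AC$ be the set of Borel functions $w$ on $\overline E$ such that $w|_E\in\Bg$ and $w(\phi(x,\cdot))$ is absolutely continuous on $[0,s]$ for all $x\in E$ and all finite $s\le t_*(x)$. The next result is a version of \cite[Theorem 3.22]{vanishing}. We work in $\DD$ and give a proof because $Qh(y,\cdot)$ is assumed continuous only for bounded $h$.

We use the following selection theorem \cite[Corollary 1]{BP}. Suppose a Borel subset of the product of a Borel space with $\UU$ has nonempty compact sections, and a Borel function on it is lower semicontinuous on each section. Then the minimum over the sections is Borel and is attained by a Borel selector.

\begin{proposition}\label{prStage}
Let $\rho\in\RR$ and $h\in\DD$. Then $w=\cR_\rho h$ belongs to $\DD$ and extends to an element of $\AC$. For each $x\in E$, almost every $t<t_*(x)$, $y=\phi(x,t)$, each $z\in\partial_0E$ and all feasible $a$,
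\begin{equation}\label{eqHJB}
\dot w+f(y,a)-\rho+\lambda(y,a)\bigl(Qh(y,a)-w(y)\bigr)\ge0,\qquad r(z,a)+Qh(z,a)\ge w(z).
\end{equation}
There is $u\in\SU$ giving equality in both relations, and it attains $\cR_\rho h$. We call such a $u$ \emph{canonical} for $\cR_\rho h$.
\end{proposition}

\pf If $h\ge0$, then $\lambda Qh(y,\cdot)$ is the supremum over $N$ of the continuous functions $\lambda Q(h\wedge N)(y,\cdot)$. Since $\lambda Qg\le p$, it follows by uniform approximation that $\lambda Qh(y,\cdot)$ is lower semicontinuous for every $h\in\DD$. The same holds for $Qh(z,\cdot)$ on the Borel set of $z\in\partial E$ at which $Qg(z,\cdot)$ is bounded on $\UU(z)$. This set contains $\partial_0E$. On it let $B(z)=\min_a\{r(z,a)+Qh(z,a)\}$, and let $B=0$ on the rest of $\partial E$. Put
\[
F(y,s)=\min_{a\in\UU(y)}\{f(y,a)-\rho+\lambda Qh(y,a)-\lambda(y,a)s\}.
\]
The function $F$ is Borel and $\overline\lambda(y)$-Lipschitz in $s$, and $|F(\cdot,0)|\le Mg+|\rho|+\|h\|p$.

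For $T<\infty$, the equation $W'(t)=-F(\phi(x,t),W(t))$ therefore has a unique solution $W^{x,T}$ on $[0,T\wedge t_*(x)]$ with terminal value $B(\phi(x,t_*(x)))$ if $t_*(x)\le T$, and $0$ otherwise. Picard iteration shows that it is Borel in $(x,t)$. By (\ref{eqIBP}) and the selection theorem, $W^{x,T}(t)$ is the minimal one-stage cost from $\phi(x,t)$, truncated at the horizon $T-t$.

If $t_*(x)\le T$, this equals $w(\phi(x,t))$. If $t_*(x)=\infty$, truncation changes the cost of any control by at most a constant times $e^{-\int_t^T\underline\lambda}\,g(\phi(x,T))$. Hence $W^{x,T}\to w(\phi(x,\cdot))$ locally uniformly as $T\to\infty$. In both cases $w(x)=\lim_TW^{x,T}(0)$, so $w$ is Borel, and $\dot w=-F(\cdot,w)$ along the flow. Extending $w$ by $B$ gives $w\in\AC$ and (\ref{eqHJB}).

Choose $u(y)$ minimizing in $F(y,w(y))$ and $u(z)$ minimizing in $B(z)$. By (\ref{eqIBP}), $u$ attains $\cR_\rho h$. Finally, $\cR_\rho$ is norm continuous and preserves boundedness below, so $w\in\DD$. \eop

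The inequalities (\ref{eqHJB}) can be averaged over $a$. So on $\DD$ the operator $\cR$ is unchanged if relaxed controls are allowed, as they are in \cite{CD}.

The operator $\cR_\rho$ is monotone and commutes with the addition of constants. It is nonincreasing in $\rho$, and $|\cR_\rho h-\cR_{\rho'}h|\le K|\rho-\rho'|$. By Assumption \ref{asLyap}, for $\eta\ge0$,
\begin{equation}\label{eqLip}
h\le h'+\eta g\quad\Longrightarrow\quad\cR_\rho^jh\le\cR_\rho^jh'+\eta(k_g^jg+\gb).
\end{equation}
In particular every $\cR^j_\rho$ is $2\gb$-Lipschitz for both $\|\cdot\|$ and $[\cdot]$.

\subsection{Gluing two feedback controls}

\begin{definition}
For $u\in\SU$, $w\in\AC$ and $h\in\Bg$, write $w\succeq_uh$ if, with the action $u$, we have $\dot w+\lambda(Qh-w)\le0$ almost everywhere along every flow line, and $Qh\le w$ on $\partial_0E$.
\end{definition}

By (\ref{eqIBP}), $w\succeq_uh$ implies $w\ge G_uh$. For fixed $u$, the relation is preserved by adding two pairs, and by adding the same constant to $w$ and $h$. Subtracting two instances of (\ref{eqHJB}) gives, for $v,v'\in\DD$,
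\begin{equation}\label{eqDiff}
\cR_\rho v-\cR_\rho v'\succeq_uv-v'\qquad\text{if $u$ is canonical for }\cR_\rho v .
\end{equation}

\begin{lemma}\label{leLoc}
Suppose that $w\succeq_uh$, and that $\widehat u\in\SU$ agrees with $u$ at the points of $E\cup\partial_0E$ where $w<0$. Then for every $J\ge1$,
\[
\nu_u(h^-)\le\nu_{\widehat u}(h^-)+A\gb\kappa^J\|h^-\|+J\,\nu_u\bigl((w-h)^+\bigr).
\]
\end{lemma}

\pf Fix $x$ with $w(x)<0$. Suppose first that $w(\phi(x,\cdot))$ has a zero at a finite time not exceeding $t_*(x)$, and let $s$ be the first such time. The controls $u$ and $\widehat u$ agree along the flow before $s$. By (\ref{eqIBP}), $-w(x)\le\mu(h^-)$, where $\mu=\int_0^se^{-\Lambda}\lambda Q\,dt$. This measure is dominated by both $G_u(x,\cdot)$ and $G_{\widehat u}(x,\cdot)$. If there is no such zero, the same inequality holds with $\mu=G_u(x,\cdot)=G_{\widehat u}(x,\cdot)$. Consequently, for nonnegative $k,e\in\Bg$,
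\[
h^-\le k+e\quad\Longrightarrow\quad w^-\le G_{\widehat u}k+G_ue .
\]
Since $h^-\le w^-+(w-h)^+$, induction gives
\[
h^-\le G_{\widehat u}^Jh^-+\sum_{j<J}G_u^j(w-h)^+ .
\]
Apply Assumption \ref{asErg} to $\widehat u$ and integrate against $\nu_u$. \eop

The next lemma takes the place of a minorization condition.

\begin{lemma}\label{leGlue}
There is $C_1$, depending only on $A,\kappa,\gb$, with the following property. Let $w_i\succeq_{u_i}h_i$ for $i=1,2$, and let $\eta\ge0$. Suppose that on $E$,
\[
w_1+w_2\ge0,\qquad h_1+h_2\ge-\eta g,\qquad h_i\ge\nu_{u_i}(h_i)-\eta g,
\]
and that $\nu_{u_i}((w_i-h_i)^+)\le\eta$ for $i=1,2$. Then $\nu_{u_1}(h_1)+\nu_{u_2}(h_2)\ge-C_1\eta$.
\end{lemma}

\pf Adding a constant to the first pair and subtracting it from the second, we may assume $\nu_{u_1}(h_1)=\nu_{u_2}(h_2)=-d$. Only the case $d>0$ needs proof.

By continuity along the flow, $w_1+w_2\ge0$ also on $\partial_0E$. So Lemma \ref{leLoc} applies to both pairs with the same control $\widehat u$, equal to $u_1$ on $\{w_1<0\}$ and to $u_2$ elsewhere.

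We have $h_i^-\le d+\eta g$. Where $h_1$ and $h_2$ are both negative, $h_1^-+h_2^-\le\eta g$. Thus $h_1^-+h_2^-\le d+\eta g$ everywhere. Also $\nu_{u_i}(h_i^-)\ge d$. Adding the two conclusions of Lemma \ref{leLoc} gives
\[
2d\le d+\gb\eta+2A\gb\kappa^J(d+\eta)+2J\eta .
\]
Fix $J$ with $A\gb\kappa^J\le1/4$. Then $2d\le(4\gb+2+8J)\eta$. \eop

From now on, $C$ denotes a constant depending only on $A,\kappa,k_g,K_g,K$, which may change from line to line. Our first application bounds errors by residuals. For bounds of this kind in finite models, see \cite{ZC}.

\begin{proposition}\label{prErr}
For all $\rho\in\RR$ and $v,v'\in\DD$,
\[
[v-v']\le C\bigl[(v-\cR_\rho v)-(v'-\cR_\rho v')\bigr].
\]
\end{proposition}

\pf Put $k=v-v'$, $w=\cR_\rho v-\cR_\rho v'$ and $e=k-w$. Let $u$ and $u'$ be canonical for $\cR_\rho v$ and $\cR_\rho v'$. By (\ref{eqDiff}), $w\succeq_uk$ and $-w\succeq_{u'}-k$. Hence $\nu_u(e)\le0\le\nu_{u'}(e)$, which implies $\|e\|\le2\gb[e]$.

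Let $\eta=2\gb J\|e\|+A\kappa^J[k]$. By (\ref{eqSuper}),
\[
\nu_u(k)-\eta g\le k\le\nu_{u'}(k)+\eta g .
\]
Lemma \ref{leGlue}, applied to $(w,k)$ and $(-w,-k)$, gives $\nu_{u'}(k)\le\nu_u(k)+C_1\eta$. Therefore $[k]\le(C_1+1)\eta$. Choose $J$ with $(C_1+1)A\kappa^J\le1/2$. \eop

\subsection{The optimality equation and value iteration}

We first fix $\rho$ and minimize the average of $\cC-\rho\cL$ per jump, as in Dinkelbach's treatment of ratios \cite{dink}.

\begin{proposition}\label{prJump}
For each $\rho\in\RR$ there are $\gamma(\rho)\in\RR$ and $h^\rho\in\DD$ with $\cR_\rho h^\rho=h^\rho+\gamma(\rho)$. Any such pair satisfies
\begin{equation}\label{eqGamma}
\gamma(\rho)=\min_{u\in\SU}(\rho_u-\rho)D_u .
\end{equation}
\end{proposition}

\pf Let $\beta\in(0,1)$ and take $L>0$ with $\beta(1+K_g/L)<1$. The map $V\mapsto\cR_\rho(\beta V)$ is a contraction of $\DD$ for the equivalent norm with weight $g+L$. Let $V_\beta$ be its fixed point, and let $u$ attain $\cR_\rho(\beta V_\beta)$. Then $V_\beta=\sum_j\beta^jG_u^j(\cC_u-\rho\cL_u)$, so $[V_\beta]$ is bounded uniformly in $\beta$.

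For $v_\beta=\beta V_\beta$ we get $[v_\beta-\cR_\rho v_\beta]=(1-\beta)[V_\beta]\to0$ as $\beta\uparrow1$. By Proposition \ref{prErr}, $v_\beta-v_\beta(x_0)$ is Cauchy in norm for any fixed $x_0$. Its limit $h^\rho\in\DD$ satisfies $[h^\rho-\cR_\rho h^\rho]=0$, which is the required equation.

For (\ref{eqGamma}), integrate $h^\rho+\gamma(\rho)\le\cC_u-\rho\cL_u+G_uh^\rho$ against $\nu_u$. Equality holds when $u$ attains $\cR_\rho h^\rho$. \eop

\begin{theorem}\label{thOE}
The minimum $\rho^*=\min_{u\in\SU}\rho_u$ is attained, and there is $h^*\in\DD$ with
\begin{equation}\label{eqOE}
h^*=\cR(\rho^*,h^*).
\end{equation}
Every $u^*$ attaining the right-hand side has $\rho_{u^*}=\rho^*$. Every solution of $h=\cR(\rho,h)$ in $\RR\times\Bg$ has $\rho=\rho^*$ and $h-h^*$ constant.
\end{theorem}

\pf By (\ref{eqGamma}), $\gamma$ is $K$-Lipschitz, $\gamma(0)\ge0$, and $\gamma(\rho_u)\le0$ for any $u$. So $\gamma$ has a zero. Since every $D_u$ is positive, any zero equals $\min_u\rho_u$. This gives (\ref{eqOE}), and integrating it against $\nu_{u^*}$ gives $\rho_{u^*}=\rho^*$.

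Let $h=\cR_\rho h$ with $h\in\Bg$. Comparing $h$ with $0$ in (\ref{eqLip}) gives $h\ge-j|\rho|K-\|h\|(k_g^jg+\gb)$ for all $j$, so $h\in\DD$. Then $\gamma(\rho)=0$, so $\rho=\rho^*$, and $[h-h^*]=0$ by Proposition \ref{prErr}. \eop

We fix such a $u^*$ and write $\nu^*=\nu_{u^*}$ and $D^*=D_{u^*}>0$. From (\ref{eqGamma}), and from Proposition \ref{prErr} applied to $h^\rho$ and $h^*$,
\begin{equation}\label{eqLevel}
\gamma(\rho)\le-D^*(\rho-\rho^*),\qquad[h^\rho-h^*]\le C|\rho-\rho^*| .
\end{equation}

The next theorem is the main estimate of the paper. Its proof uses a penalized minimum along an orbit, a device from nonlinear Perron--Frobenius theory \cite{GG}.

\begin{theorem}\label{thVI}
There are $C_2$ and $q\in(0,1)$, depending only on $A,\kappa,k_g,K_g$, such that for all $\rho\in\RR$, $v\in\DD$ and $m\ge0$,
\[
[\cR_\rho^mv-h^\rho]\le C_2q^m[v-h^\rho].
\]
\end{theorem}

\pf Put $Sy=\cR_\rho(h^\rho+y)-\cR_\rho h^\rho$ whenever $h^\rho+y\in\DD$. Then $S$ is monotone, commutes with constants, fixes $0$ and satisfies (\ref{eqLip}). Moreover $S^m(v-h^\rho)$ differs from $\cR_\rho^mv-h^\rho$ by a constant.

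Let $u^\circ$ be canonical for $\cR_\rho h^\rho$, and let $\nu=\nu_{u^\circ}$. Along any orbit $y_i=S^iy_0$, (\ref{eqDiff}) provides controls $u_i$ with
\begin{equation}\label{eqOrbit}
y_i\succeq_{u_i}y_{i-1},\qquad-y_i\succeq_{u^\circ}-y_{i-1}\qquad(i\ge1).
\end{equation}
In particular $y_i\le G_{u^\circ}y_{i-1}$, and $\nu(y_i)$ is nonincreasing.

\medskip
\noindent\underline{Step 1.} We claim that for each $\theta>0$ there is an integer $L$, depending only on $\theta,A,\kappa,\gb$, such that for every $B>0$,
\begin{equation}\label{eqClaim}
-B\le y_0\le0,\quad\nu(y_{L+1})\ge-\frac{B}{L(L+1)}\qquad\Longrightarrow\qquad\|y_L\|\le\theta B .
\end{equation}
Under these hypotheses $-B\le y_i\le0$ for all $i$. Put $p_i=(L-i)B/L$ and
\[
w_1=\min_{1\le i\le L}(y_i+p_i),\qquad h_1=w_1-\frac BL,\qquad w_2=-\sum_{i=1}^{L+1}y_i,\qquad h_2=-\sum_{i=0}^Ly_i .
\]
Then $w_1,w_2\in\AC$ and $-B\le w_1\le y_L\le0$. Let $u$ equal $u_i$ at the points where $i$ is the first index attaining the minimum.

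Since $w_1\le0\le y_0+p_0$, we have $h_1\le y_{i-1}+p_i$ for all $1\le i\le L$. Two absolutely continuous functions have equal derivatives almost everywhere on the set where they agree. Hence (\ref{eqOrbit}) gives $w_1\succeq_uh_1$. Summing the second relations in (\ref{eqOrbit}) gives $w_2\succeq_{u^\circ}h_2$.

We check the other hypotheses of Lemma \ref{leGlue} with $\eta=(2\gb J/L+A\kappa^J)B\ge B/L$.
\begin{itemize}
\item Since $w_1\ge\sum_{i=1}^Ly_i$, we have $w_1+w_2\ge0$ and $h_1+h_2\ge-B/L$.
\item We have $w_1-h_1=B/L$ and $[h_1]\le B$. So $h_1\ge\nu_u(h_1)-\eta g$ by (\ref{eqSuper}).
\item We have $h_2\ge0$, and $\nu(h_2)\le B/L$ because $\nu(y_i)$ is nonincreasing. So $h_2\ge\nu(h_2)-\eta g$.
\item We have $(w_2-h_2)^+\le-y_{L+1}$, whose $\nu$-integral is at most $\eta$.
\end{itemize}
The lemma gives $\nu_u(h_1)\ge-(C_1+1)\eta$. Therefore $0\ge y_L\ge h_1\ge-(C_1+2)\eta g$. Choosing $J$ large, and then $L$ large, proves (\ref{eqClaim}).

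\medskip
\noindent\underline{Step 2.} Fix $L$ for $\theta=1/(24\gb^2)$. Consider any orbit with $\|y_0\|\le t$, where $t>0$. By (\ref{eqLip}), $|y_j|\le t(k_g^jg+\gb)$. So $s_j=\nu(y_j)$ is a nonincreasing sequence in $[-2\gb t,2\gb t]$.

Choose integers $\ell$ and $I$ so large that $\xi=2A\gb\kappa^\ell+k_g^\ell$ satisfies
\[
\xi\le\frac1{16\gb^2},\qquad\frac{4\gb}I+2\gb^2\xi\le\frac{3\gb}{L(L+1)} .
\]
Put $\ell'=\ell+L+1$ and $N=I\ell'$. Some $j\in\{0,\ell',\dots,(I-1)\ell'\}$ satisfies $s_j-s_{j+\ell'}\le4\gb t/I$. With $B=3\gb t$, the inequality $y_{j+\ell}\le G_{u^\circ}^\ell y_j$ and the lower bound on $y_{j+\ell}$ give
\[
-B-\xi tg\le y_{j+\ell}-s_j\le\xi tg .
\]
Let $y'$ be the truncation of $y_{j+\ell}-s_j$ to $[-B,0]$. By (\ref{eqLip}),
\[
\|S^iy'-(y_{j+\ell+i}-s_j)\|\le2\gb\xi t\qquad(i\ge0).
\]
In particular $-\nu(S^{L+1}y')\le4\gb t/I+2\gb^2\xi t\le B/(L(L+1))$. Applying (\ref{eqClaim}) to $y'$ gives $[y_{j+\ell+L}]\le\theta B+2\gb\xi t$. Since $j+\ell+L\le N$,
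\[
[y_N]\le2\gb(3\gb\theta+2\gb\xi)t\le t/2 .
\]
As $S$ commutes with constants, $[S^Ny]\le[y]/2$ for every $y$. Hence $[S^my]\le2\gb\,2^{-\lfloor m/N\rfloor}[y]$. \eop

\section{The Policy Iteration Algorithm}\label{secPIA}

Given integers $m_n\ge1$, called depths, the algorithm runs as follows.
\begin{enumerate}
\item[Step 1:] Choose any $u_0\in\SU$ and set $n=0$.
\item[Step 2:] Policy evaluation. Compute $(\rho_n,h_n)=(\rho_{u_n},h_{u_n})$ from (\ref{eqPP}).
\item[Step 3:] Policy improvement. Put $v_n=\cR_{\rho_n}^{m_n-1}h_n$, and choose any $u_{n+1}\in\SU$ attaining $\cR_{\rho_n}v_n$. Increase $n$ by one and return to Step 2.
\end{enumerate}
It is well defined by Proposition \ref{prStage}. We write $G_n,\cL_n,\nu_n,D_n$ for the objects attached to $u_n$, and set
\[
\Delta_n=\rho_n-\rho^*\ge0,\qquad\delta_n=\rho_n-\rho_{n+1},\qquad\varepsilon_n=v_n-\cR_{\rho_n}v_n,\qquad\cE_n=\Delta_n+[h_n-h^*].
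\]
By (\ref{eqPP}), $\cR_{\rho_n}h_n\le h_n$, so $\varepsilon_n\ge0$ by monotonicity. Subtracting (\ref{eqPP}) for $u_{n+1}$ from the equation of Step 3 gives
\begin{equation}\label{eqStep}
(v_n-h_{n+1})-G_{n+1}(v_n-h_{n+1})=\varepsilon_n-\delta_n\cL_{n+1}.
\end{equation}
Integrating against $\nu_{n+1}$ gives $\delta_nD_{n+1}=\nu_{n+1}(\varepsilon_n)$. Hence $0\le\delta_n\le\Delta_n$.

\subsection{Convergence of the PIA with lookahead}

\begin{theorem}\label{thMain}
Let $\sigma=D^*/K\in(0,1]$. There is an integer $m_0\le C(1+\log(1/\sigma))$ such that, if $m_n\ge m_0$ for all $n\ge n_0$, then
\[
\rho_n-\rho^*+[h_n-h^*]\le\frac C\sigma\Bigl(1-\frac\sigma2\Bigr)^{n-n_0}\cE_{n_0}\qquad(n\ge n_0).
\]
In particular, for any $x_0\in E$, $h_n-h_n(x_0)$ converges geometrically to $h^*-h^*(x_0)$ in $\Bg$.
\end{theorem}

\pf By Theorem \ref{thVI} and (\ref{eqLevel}),
\[
t_n:=[v_n-h^{\rho_n}]\le Cq^{m_n}\cE_n .
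\]
The function $\varepsilon_n+\gamma(\rho_n)=(v_n-h^{\rho_n})-(\cR_{\rho_n}v_n-\cR_{\rho_n}h^{\rho_n})$ is unchanged when a constant is added to $v_n$. Its norm is therefore at most $(1+2\gb)t_n$. Using (\ref{eqLevel}),
\[
K\delta_n\ge\nu_{n+1}(\varepsilon_n)\ge-\gamma(\rho_n)-Ct_n\ge D^*\Delta_n-Ct_n .
\]
By (\ref{eqStep}) and (\ref{eqPois}), $[v_n-h_{n+1}]\le C(t_n+\Delta_n)$. Also $[v_n-h^*]\le t_n+C\Delta_n$. So there is a constant $C_3\ge1$ of the same kind as $C$ with
\[
\Delta_{n+1}\le(1-\sigma)\Delta_n+C_3q^{m_n}\cE_n,\qquad[h_{n+1}-h^*]\le C_3(\Delta_n+q^{m_n}\cE_n).
\]
Put $\omega=\sigma/(4C_3)$ and $V_n=\Delta_n+\omega[h_n-h^*]$, so that $\omega\cE_n\le V_n\le\cE_n$. Then
\[
V_{n+1}\le\Bigl(1-\frac{3\sigma}4+\frac{2C_3q^{m_n}}\omega\Bigr)V_n .
\]
Let $m_0$ be the least integer with $q^{m_0}\le\sigma^2/(32C_3^2)$. For $m_n\ge m_0$ the factor is at most $1-\sigma/2$. \eop

\begin{remark}
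The value of $m_0$ need not be known. Any depths $m_n\to\infty$, however slowly increasing, give the same geometric rate in every model.
\end{remark}

\subsection{Convergence of the one-step PIA}\label{secOne}

In this subsection $m_n\equiv1$, so $v_n=h_n$ and the algorithm is that of \cite{CD}. Neither the algorithm nor the results below are affected by adding constants to the $h_n$. We normalize them recursively by $\nu_{n+1}(h_{n+1})=\nu_{n+1}(h_n)$, and put
\[
d_n=h_n-h_{n+1},\qquad y_n=h_n-h^* .
\]
By (\ref{eqOE}) and (\ref{eqLip}), $\|\varepsilon_n\|\le C\cE_n$. So (\ref{eqStep}) and (\ref{eqPois}) give $\|d_n\|\le C\cE_n$ and $\cE_{n+1}\le C\cE_n$.

By (\ref{eqStep}), $G_{n+1}d_n\le d_n+K\delta_n$. Apply (\ref{eqSuper}), with $\nu_{n+1}(d_n)=0$, and substitute the resulting lower bound into $d_n=\varepsilon_n-\delta_n\cL_{n+1}+G_{n+1}d_n$. This gives, for all $J\ge1$,
\begin{equation}\label{eqMono}
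d_n\ge\varepsilon_n-C(J\delta_n+\kappa^J\cE_n)g .
\end{equation}
Finally, integrating $\varepsilon_n\ge h_n-(\cC_{u^*}-\rho_n\cL_{u^*}+G_{u^*}h_n)$ against $\nu^*$ gives
\begin{equation}\label{eqGap}
D^*\Delta_n\le\nu^*(\varepsilon_n).
\end{equation}

\begin{proposition}\label{prBias}
There is an integer $N$, depending only on $A,\kappa,k_g,K_g$, such that for all $n,j\ge0$,
\[
\cE_{n+j}\le C\bigl(2^{-j/N}\cE_n+\Delta_n\bigr).
\]
In particular $\cE_{n+j}\le C\cE_n$.
\end{proposition}

\pf Choose $N$ with $AC_2q^N\le1/4$. Fix $n$ and put $e=J\Delta_n+\kappa^J\cE_n$. For $n\le j\le n+N$ we have $\cE_j\le C\cE_n$ and $\delta_j\le\Delta_j\le\Delta_n$. The constants below do not depend on $J$.

Let $\alpha_j=\nu_j(y_j)$. By (\ref{eqPP}) and (\ref{eqOE}), $G_jy_j\le y_j+K\Delta_j$. So (\ref{eqSuper}) gives $y_j\ge\alpha_j-Ceg$. By the normalization, $\alpha_{j+1}=\nu_{j+1}(y_j)\ge\alpha_j-Ce$. Hence
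\[
y_{n+N}\ge\alpha_n-Ceg .
\]

For the upper bound, (\ref{eqMono}) and $\rho_j\ge\rho^*$ give $h_{j+1}\le\cR_{\rho^*}h_j+Ceg$. By (\ref{eqLip}), $y_{n+N}\le k+Ceg$, where $k=\cR_{\rho^*}^Nh_n-h^*$. Since $\cR_{\rho^*}h_n\le h_n+K\Delta_n$, we have $\nu_n(k)\le\alpha_n+NK\Delta_n$. Theorem \ref{thVI} gives $\|k-\nu_n(k)\|\le A[k]\le[y_n]/4$. Hence
\[
y_{n+N}\le\alpha_n+\bigl([y_n]/4+Ce\bigr)g .
\]

Thus $[y_{n+N}]\le[y_n]/4+C(J\Delta_n+\kappa^J\cE_n)$. Fixing $J$ large gives $[y_{n+N}]\le[y_n]/2+C\Delta_n$. Iterate, using that $\Delta_n$ is nonincreasing, and use $\cE_{j+1}\le C\cE_j$ for the remaining steps. \eop

\begin{theorem}\label{thOne}
For the one-step PIA and any $x_0\in E$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\rho_n\to\rho^*$;
\item[(b)] $\rho_n\to\rho^*$ and $h_n-h_n(x_0)\to h^*-h^*(x_0)$ in $\Bg$;
\item[(c)] along some subsequence, $(h_n-h_{n+1})-(h_n-h_{n+1})(x_0)\to0$ pointwise.
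\end{enumerate}
If there is a nonzero measure $\mu$ with $\nu_n\ge\mu$ for all $n$, then these statements hold and $\cE_n\le C'\theta^n\cE_0$. Here $C'$ and $\theta\in(0,1)$ depend only on $A,\kappa,k_g,K_g,K,D^*$ and $\mu(E)$.
\end{theorem}

\pf Proposition \ref{prBias} gives $\limsup_j\cE_j\le C\Delta_n$ for every $n$, so (a) implies (b). Clearly (b) implies (c).

Assume (c), and let $n$ run along the subsequence. Then $k_n=d_n-d_n(x_0)\to0$ pointwise. By Proposition \ref{prBias}, $\|d_n\|$ and $\|\varepsilon_n\|$ are bounded. Since $\delta_n\to0$ and $J$ is arbitrary, (\ref{eqMono}) gives $\|d_n^-\|\to0$.

Put $B=\sup_n|d_n(x_0)|$, and let $b_n$ be the supremum of $k_l^-\wedge B$ over $l\ge n$ in the subsequence. Then $b_n\downarrow0$ pointwise and $k_n^-\le b_n+d_n^-$. By Dini's theorem, $\max_aQb_n(y,a)\downarrow0$ for each $y\in\overline E$. Dominated convergence on bounded time intervals, with Assumption \ref{asRate} for the tail, gives $\sup_\Gamma Gb_n(x,\Gamma)\to0$ for each $x$. So by (\ref{eqStep}),
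\[
0\le\varepsilon_n\le k_n+G_{n+1}k_n^-+K\delta_n\longrightarrow0\quad\text{pointwise}.
\]
Dominated convergence and (\ref{eqGap}) give $\Delta_n\to0$ along the subsequence. Since $\Delta_n$ is monotone, (a) follows.

Now suppose $\nu_n\ge\mu$ for all $n$. Put $\overline\mu=\mu/\mu(E)$ and $e_j=J\delta_j+\kappa^J\cE_j$. Since $\nu_{j+1}(d_j)=0$, (\ref{eqMono}) gives
\[
\mu(d_j)\le\nu_{j+1}(d_j^+)=\nu_{j+1}(d_j^-)\le Ce_j .
\]
Combining this with (\ref{eqGap}) and (\ref{eqMono}),
\[
D^*\Delta_j\le(\nu^*-\overline\mu)(d_j)+C'e_j .
\]
Sum over $n\le j<n+I$. The $d_j$ add up to $y_n-y_{n+I}$. The signed measure $\nu^*-\overline\mu$ annihilates constants, and $\overline\mu(g)\le\gb/\mu(E)$. By Proposition \ref{prBias},
\[
ID^*\Delta_{n+I}\le C'(1+J+I\kappa^J)\cE_n .
\]
With $J=\lceil\sqrt I\rceil$ we get $\Delta_{n+I}\le C'I^{-1/2}\cE_n$. Another application of Proposition \ref{prBias} gives
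\[
\cE_{n+2I}\le C'(2^{-I/N}+I^{-1/2})\cE_n\le\cE_n/2
\]
for a fixed large $I$. Together with $\cE_{n+j}\le C\cE_n$, this gives the rate. \eop

\begin{remark}
The minorant can be checked on the data. Suppose that, for some $\ell$ and some nonzero measure $\mu_0$, we have $G_u^\ell(x,\cdot)\ge\mu_0$ for all $u\in\SU$ and all $x$ with $g(x)\le2\gb$. Then $\nu_u\ge\mu_0/2$ by invariance and Markov's inequality.
\end{remark}

\subsection{Optimality of the PIA}

It remains to identify $\rho_n$ and $\rho^*$ as costs of the continuous-time process. The argument follows that of \cite[section 5.2]{CD}.

\begin{theorem}\label{thOpt}
For all $x\in E$ and $u\in\SU$,
\[
\mathcal A(U_u,x)=\rho_u,\qquad\inf_{U\in\mathcal U}\mathcal A(U,x)=\rho^*=\mathcal A(U_{u^*},x).
\]
Hence the costs $\mathcal A(U_{u_n},x)$ decrease geometrically to the optimal cost in the setting of Theorem \ref{thMain}, and also for the one-step PIA under the minorant condition of Theorem \ref{thOne}.
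\end{theorem}

\pf Fix $U$ and $t$. On $\{T_i\le t\}$, condition on the history up to $T_i$ and apply (\ref{eqIBP}) with $s=(t-T_i)\wedge t_*(Z_i)$. Done for $e^{ct}g$, using Assumption \ref{asGrow} and induction on $i$, this gives
\[
E^U_x\bigl[e^{c(t\wedge T_m)}g(X(t\wedge T_m))\bigr]\le g(x)+\frac bc(e^{ct}-1).
\]
By Fatou's lemma and Assumption \ref{asJump}, $E^U_x[g(X(t))]\le g(x)+b/c$. By Assumption \ref{asLyap}, $E^U_x[g(Z_m)]\le g(x)+\gb$. So $E^U_x|h^*(X(t\wedge T_m))|$ is bounded uniformly in $t$ and $m$.

The same conditioning for $h^*$, using (\ref{eqHJB}) with $w=h=h^*$, gives
\[
E^U_x[\mathbf J(U,t\wedge T_m)]-\rho^*E^U_x[t\wedge T_m]+E^U_x[h^*(X(t\wedge T_m))]\ge h^*(x).
\]
Let $m\to\infty$, divide by $t$ and let $t\to\infty$. We obtain $\mathcal A(U,x)\ge\rho^*$.

Finally, the model with action sets $\{u(y)\}$ satisfies all our assumptions, and its optimality equation is (\ref{eqPP}). In that model (\ref{eqHJB}), and hence the last display, hold with equality for $(\rho_u,h_u)$. Thus $\mathcal A(U_u,x)=\rho_u$. \eop

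\section{An example}\label{secEx}

\begin{proposition}\label{prEx}
For every $m\ge1$ there are a model satisfying all the assumptions of \cite{CD} and an initial control $u_0$ with the following property. For any depths $m_n\le m$, the control chosen in Step 3 is unique on $E$ for every $n$, the sequence $(h_n)$ has a uniformly convergent subsequence, and $\rho_n\downarrow8$, whereas $\rho^*=0$.
\end{proposition}

\pf We describe a finite jump process. To view it as a PDMP, take $\phi(x,t)=x$ and represent the states by disjoint open intervals. The data are constant on each interval, and $Q$ charges only the midpoints.

There are three hubs $i\in\mathbb Z/3\mathbb Z$. From hub $i$, a forward route leads to hub $i+1$ and a backward route leads to hub $i-1$. Each of the six routes consists of $m$ states of its own. A route state has one action, zero cost and jump rate $2m$. At a jump the process stays where it is or advances, each with probability $1/2$. So crossing a route takes mean time $1$.

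At a hub the action set is $\{0\}\cup[1,2]$.
\begin{itemize}
\item Action $0$ has $\lambda=1$ and $f=0$, and leads to the first state of the forward route.
\item Action $a\in[1,2]$ has $\lambda=1/a$ and $f=((a+3)^2+16)/a$, and leads to the first state of the backward route. We label it by $t=a+3\in[4,5]$.
\end{itemize}

A feedback control induces a map of the three hubs without fixed points, and such a map has exactly one cycle. So the chain on the midpoints has one recurrent class, which is aperiodic because of the route states. There are only eight transition matrices, so Assumption \ref{asErg} holds with $g=1$. The other assumptions of \cite{CD} on the model hold because the data are bounded and continuous in the action, $\lambda\ge1/2$ and $t_*\equiv\infty$. Always going forward costs nothing, so $\rho^*=0$.

For a constant flow, $\cR_\rho h=\min_a\{(f-\rho)/\lambda+Qh\}$. Suppose that $h$ satisfies (\ref{eqPP}) on the routes. Then its value at the first state of a route is $-\rho$ plus its value at the terminal hub. So the actions at hub $i$ have the values
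\begin{equation}\label{eqHub}
-2\rho+h(i+1)\ \ \text{(forward)},\qquad(t^2-\rho t+16)+2\rho+h(i-1)\ \ \text{(backward, label $t$)}.
\end{equation}
By induction, $\cR_\rho^kh$ can differ from $h$ only at the hubs and at the last $k-1$ states of each route. For $k\le m-1$ it agrees with $h$ at the first state of every route. So Step 3 minimizes (\ref{eqHub}) for every depth at most $m$.

Let $\pi(j,t)$, with $t\in(4,5]$, go backward with label $t$ at hub $j$ and forward at the other two hubs. By (\ref{eqHub}), its pseudo-Poisson equation is solved, up to a constant, by
\[
\rho=t+16/t\in(8,8.2],\qquad h(j-1)=0,\qquad h(j)=2\rho,\qquad h(j+1)=-2\rho .
\]
The unique best backward label is $t'=\rho/2\in(4,5]$. For it, the bracket in (\ref{eqHub}) equals $-\zeta$, where $\zeta=\rho^2/4-16\in(0,1)$. The values to be compared are
\[
\begin{array}{l|ccc}
\text{hub}&j-1&j&j+1\\\hline
\text{forward}&0&-4\rho&-2\rho\\
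\text{best backward}&-\zeta&2\rho-\zeta&4\rho-\zeta
\end{array}
\]
So the unique successor of $\pi(j,t)$ is $\pi(j-1,(t+16/t)/2)$.

Starting from $u_0=\pi(0,5)$, the labels follow Newton's iteration for $\sqrt{16}$ and decrease strictly to $4$. Hence $\rho_n\downarrow8$. The functions $h_n$, normalized by $\nu_n(h_n)=0$, form a bounded sequence in a finite-dimensional space, so they have a convergent subsequence. \eop

\begin{remark}
For $m=1$ this contradicts Theorems 5.3 and 5.8 of \cite{CD} as stated, and no rule for breaking ties can help. The proof there uses $h_{k_i}-h_{k_i-1}\to0$, which does not follow from the convergence of the subsequence $(h_{k_i})$. In the example, $(h_n)$ approaches a cycle of period three, and no state is recurrent under three consecutive controls. Condition (c) of Theorem \ref{thOne} is the missing property, and that theorem shows it to be necessary as well as sufficient.
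\end{remark}

\end{document}
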